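# A star and a path separate product structure from geodesic structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker, Scherzer and Schneider proved that bounded row treewidth does not imply bounded geodesic treewidth. We give a simpler proof. Take the Cartesian product of a star and a path, and delete the edges between the copies of the centre. This graph has product structure by definition, and a direct count finds a large complete bipartite minor in each of its geodesic quotients. We also give a shorter proof of their algorithmic separation of the two parameters, which lowers the running time from $f(k)n^{2k+3}$ to $f(k)n^{k+2}$.

## 1. Introduction

Graphs are finite and simple. Loops and parallel edges created by identifying vertices are discarded. A *geodesic* is a shortest path between its ends, possibly a single vertex. For a partition $\mathcal P$ of the vertices of $G$ into geodesics, $G/\mathcal P$ is obtained by contracting each part.

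- The *geodesic treewidth* $\operatorname{gtw}(G)$ is the minimum of $\operatorname{tw}(G/\mathcal P)$ over all such partitions.
- The *row treewidth* $\operatorname{rtw}(G)$ is the minimum treewidth of a graph $H$ such that $G$ is a subgraph of the strong product $H\boxtimes P$ for some path $P$.

A class has *geodesic structure* if its geodesic treewidth is bounded, and *product structure* if its row treewidth is bounded. Planar graphs have both, by Pilipczuk and Siebertz [10] and Dujmović et al. [7], respectively.

### Previous results

The main theorem of Merker, Scherzer and Schneider [9, Theorem 1] is that product structure does not imply geodesic structure. They show this even for row treewidth 1, and deduce that 1-planar graphs have no geodesic structure.

Their proof is the only one I know. It takes about a page and has three ingredients.

1. A routing lemma embeds $K_n$, with every edge subdivided exactly $n$ times, in the strong product of a subdivided star and a path.
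2. A transfer lemma turns a geodesic partition of the subdivided graph into a geodesic partition of the original graph, whose quotient is a minor of the first quotient.
3. Complete graphs have unbounded geodesic treewidth.

They also separate the parameters algorithmically. Computing row treewidth is NP-hard on graphs of treewidth 2 [2]. In contrast, geodesic treewidth can be computed in time $f(k)n^{2k+3}$ on $n$-vertex graphs of treewidth $k$ [9, Theorem 2].

### What is new

We prove the main theorem in the following stronger form. Recall that the Cartesian product $H\,\square\,P$ is a subgraph of $H\boxtimes P$.

**Theorem 1.** *For every $t\ge1$, the Cartesian product of the star $K_{1,5t}$ and the $2t$-vertex path has a subgraph $G_t$ with $\operatorname{gtw}(G_t)\ge t$. Hence graphs of row treewidth 1 have unbounded geodesic treewidth, and product structure does not imply geodesic structure.*

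The proof needs no subdivision, no routing lemma and no transfer lemma. We keep one idea from [9]: find many vertices of which no three lie on a geodesic. In [9] these vertices are pairwise equidistant, which is why paths of equal length must be routed through a product. But a strict triangle inequality is enough, and the product of a star and a path supplies one once its central edges are deleted.

The graphs $G_t$ are a version of the Pohoata–Davies graphs [6, 11], known from the study of induced subgraphs (see [1]). What is new is their use here.

Section 2 contains the whole proof of Theorem 1. Section 3 is independent of it and treats the algorithmic separation.

**Theorem 2.** *Given an $n$-vertex graph $G$ of treewidth $k$ and $d\in\mathbb N$, one can decide whether $\operatorname{gtw}(G)\le d$ in time $f(k)\,n^{k+2}$, for a computable function $f$.*

## 2. Proof of the main theorem

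We use only that treewidth does not increase under taking minors and that $\operatorname{tw}(K_{t,t})=t$.

**Proof of Theorem 1.** Take $5t$ disjoint paths with $2t$ vertices each, called *columns*. Add vertices $h_1,\dots,h_{2t}$, called *hubs*, and join $h_i$ to the $i$-th vertex of every column. The resulting graph $G_t$ is $K_{1,5t}\,\square\,P_{2t}$ without the edges $h_ih_{i+1}$. Let $\mathcal P$ be a partition of $G_t$ into geodesics.

*At least $t$ parts contain a hub.* For $i<j$ we have $\operatorname{dist}(h_i,h_j)=j-i+2$, since a path needs one edge to leave $h_i$, one to enter $h_j$, and $j-i$ column edges. Because of the term $+2$, any three hubs, in any order, satisfy the triangle inequality strictly. So a geodesic contains at most two of the $2t$ hubs.

*At least $t$ columns are unions of parts.* The paths of $\mathcal P$ use at most two edges at each hub, so at most $4t$ edges between hubs and columns. At least $t$ of the $5t$ columns meet none of these edges. Every path of $\mathcal P$ that meets such a column stays inside it.

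In $G_t/\mathcal P$, contract each of these columns to one vertex. That vertex is adjacent to every part containing a hub. Thus $G_t/\mathcal P$ has a $K_{t,t}$ minor, and its treewidth is at least $t$. ∎

The consequence for 1-planar graphs in [9] follows as well.

**Corollary 3.** *The 1-planar graphs have unbounded geodesic treewidth.*

*Proof.* Draw $G_t$ in general position, and choose $\ell$ larger than the number of crossings. Subdivide every edge into $\ell$ edges so that each is crossed at most once. All distances between hubs are multiplied by $\ell$. So the proof above still applies, with the components left after deleting the hubs as the columns. ∎

**Remark.** The graph $G_t$ has $N=10t^2+2t$ vertices, so $\operatorname{gtw}(G_t)\ge\sqrt{N/12}$. The subdivided cliques of [9] give order $N^{1/3}$.

The order $\sqrt N$ is optimal for row treewidth 1, by a standard argument. Take an $N$-vertex subgraph of $T\boxtimes P$, where $T$ is a tree. Delete its vertices in every $\lceil\sqrt N\rceil$-th copy of $T$, choosing the offset so that at most $\sqrt N$ vertices are deleted. Each remaining component lies in at most $\sqrt N$ copies of $T$, so it has treewidth at most $2\sqrt N$. Hence $\operatorname{gtw}\le\operatorname{tw}\le3\sqrt N$.

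## 3. The algorithmic separation

The algorithm of [9] maintains ordered pieces of geodesics, their ends, and "improper minors" of the quotient. It has separate rules for creating, extending, merging, forgetting and joining pieces. We instead guess, for each vertex, the start of its geodesic. The metric condition can then be checked one edge at a time, and a single recurrence suffices.

Storing the ends of paths is also the basis of the algorithm for Isometric Path Partition in [4]. Certifying geodesics by a potential is a classical idea. It is used in [5] for a meta-theorem that requires bounded cycle-basis length as well as bounded width.

We use two standard results, which the algorithm of [9] also needs.

- A tree decomposition of width $k=\operatorname{tw}(G)$ with $O(n)$ nodes can be found in time $2^{O(k^3)}n$ [3].
- There is a computable function $c(d)$ such that every graph of treewidth greater than $d$ has a minor of treewidth greater than $d$ with at most $c(d)$ vertices [8].

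Components can be treated separately, so assume that $G$ is connected and $n\ge2$. Assume also that $d<k$, since otherwise the partition into single vertices works. Put $c=c(d)$, and compute all distances in $G$ in time $O(kn^2)$.

### 3.1 Local certificates

A *certificate* on a subgraph $H$ of $G$ is a pair $(F,s)$. Here $F$ is a set of arcs obtained by orienting some edges of $H$, and $s\colon V(H)\to V(G)$ is a map. We require:

**(a)** every vertex is the tail of at most one arc and the head of at most one arc;

**(b)** every arc $u\to v$ has $s(u)=s(v)$ and $\operatorname{dist}_G(s(v),v)=\operatorname{dist}_G(s(u),u)+1$.

**Lemma 4.** *The partitions of $G$ into geodesics are exactly the partitions into components of $(V(G),F)$, where $(F,s)$ is a certificate on $G$.*

*Proof.* Given a partition into geodesics, orient each path and let $s(v)$ be the first vertex of the path containing $v$. This is a certificate.

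Conversely, by (a) every component is a directed path or a directed cycle. By (b), on each component $s$ has a constant value $r$, and the distance from $r$ increases by one along every arc. So the component is a path. If it has $\ell$ arcs, then its ends are at distance at least $\ell$ by the triangle inequality. Hence it is a geodesic. ∎

Write $H/F$ for the graph obtained from $H$ by contracting the edges underlying $F$. We must decide whether some certificate on $G$ has $\operatorname{tw}(G/F)\le d$.

### 3.2 Small minors

We record small minors using the folios of Robertson and Seymour [12], and prove the one property we need.

For a finite set $B$ of labels, a *$B$-graph* is a graph $J$ with a map $B\to V(J)$, not necessarily injective. The vertices in the image are its *roots*. Its *minors* are obtained by deleting edges, deleting non-root vertices, and contracting edges; a contracted edge inherits the labels of both ends. The *folio* $\Phi(J)$ is the set of minors of $J$ with at most $c$ non-root vertices, up to label-preserving isomorphism. The number of possible folios is bounded in terms of $|B|$ and $c$.

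Let $J_i$ be a $B_i$-graph for $i=1,2$, and let $B\subseteq B_1\cup B_2$. To form the $B$-graph $J_1\oplus_BJ_2$, take the disjoint union, identify the two images of each label in $B_1\cap B_2$, and forget the labels outside $B$.

**Lemma 5.** *The folio $\Phi(J_1\oplus_BJ_2)$ is the union of the folios $\Phi(M_1\oplus_BM_2)$ over all $M_1\in\Phi(J_1)$ and $M_2\in\Phi(J_2)$.*

*Proof.* Each $M_1\oplus_BM_2$ is a minor of $J_1\oplus_BJ_2$, which gives one inclusion.

For the other, let $M\in\Phi(J_1\oplus_BJ_2)$ and fix branch sets for $M$. Form $M_i$ from $J_i$ by contracting every edge whose ends lie in the same branch set, and deleting every non-root vertex that lies in no branch set. Each branch set becomes a single vertex of $M_1\oplus_BM_2$, so $M$ is a minor of this $B$-graph.

Branch sets are connected, and gluing takes place only at roots. Therefore each non-root vertex of $M_i$ comes from an entire branch set, and that branch set contains no root. There are at most $c$ such branch sets, so $M_i\in\Phi(J_i)$. ∎

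### 3.3 Proof of Theorem 2

**The tree.** Root a tree decomposition of width $k$. For each edge of $G$, attach a new leaf representing it to a node whose bag contains both ends. Duplicate bags so that every node has at most two children. Delete all subtrees that represent no edge, and suppress nodes with one child. This gives a binary tree with $O(kn)$ nodes whose leaves are the edges of $G$.

For a node $x$, let $G_x$ be the subgraph formed by the edges at or below $x$. Let $B_x$ be the set of vertices of $G_x$ incident with an edge outside $G_x$. If $x$ has children $y$ and $z$, then

$$V(G_y)\cap V(G_z)=B_y\cap B_z,\qquad B_x\subseteq B_y\cup B_z,\qquad |B_y\cup B_z|\le k+1.$$

The first two statements follow from the definitions. For the third, each vertex of $B_y\cup B_z$ is incident with two edges whose leaves are joined by a path through $x$. It therefore lies in the bag of $x$.

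**The recurrence.** The *signature* of a certificate $(F,s)$ on $G_x$ consists of:

- the restriction of $s$ to $B_x$;
- the set of tails and the set of heads of $F$ that lie in $B_x$;
- the folio of the $B_x$-graph $G_x/F$.

We compute the set of all signatures at each node, from the leaves upwards. At a leaf, we test all $3n^2$ pairs $(F,s)$.

Let $x$ have children $y$ and $z$. The certificates on $G_x$ are exactly the unions of certificates $(F_y,s_y)$ on $G_y$ and $(F_z,s_z)$ on $G_z$ that are *compatible*: the maps $s_y,s_z$ agree on $B_y\cap B_z$, and $F_y,F_z$ have no common tail and no common head. Compatibility can be read from the two signatures. Moreover,

$$G_x/(F_y\cup F_z)=(G_y/F_y)\oplus_{B_x}(G_z/F_z).$$

By Lemma 5, the signature of the union can be computed from the two signatures. Combining all compatible pairs therefore gives exactly the signatures at $x$.

**The answer.** At the root, $G_x=G$ and $B_x=\emptyset$. So the folio of $G/F$ lists all its minors with at most $c$ vertices. By the choice of $c$, we have $\operatorname{tw}(G/F)\le d$ exactly when all these minors have treewidth at most $d$. Accept if some signature at the root has this property. This is correct by Lemma 4.

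**The running time.** Store the signatures at $x$ in an array indexed by the restriction of $s$ to $B_x$. The size of each entry is bounded by a computable function of $k$. At an internal node, run through the at most $n^{k+1}$ maps $B_y\cup B_z\to V(G)$. Each map selects one entry at $y$ and one at $z$, and these are combined in time depending only on $k$. There are $O(kn)$ nodes, so the total time is $f(k)\,n^{k+2}$. ∎
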